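\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vect}{Vec}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{examp}{Example}

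\title{Topological invariants determine when modular categories are related by zesting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two modular fusion categories are connected by ribbon zestings if and only if their Reshetikhin-Turaev invariants agree on every closed 3-manifold with torsion-free first homology. An equivalent condition is that their normalized invariants agree, up to relabeling, on every framed link with zero linking matrix. This decides which modular isotopes come from zesting. For each odd $N>1$ we also construct $N$ modular isotopes that form a full family of cyclic Tannakian $\bZ/N\bZ$-zestings.
\end{abstract}
\maketitle

\section{Introduction}

Inequivalent modular fusion categories can share their $S$- and $T$-matrices, as Mignard and Schauenburg showed using the twisted Drinfeld doubles of $\bZ_q\rtimes\bZ_p$ \cite{MS}. Delaney, Kim, and Plavnik named such categories \emph{modular isotopes} and found a mechanism behind these examples \cite{DKP}. They proved that zesting multiplies the invariant of a colored framed link by a scalar $J$ that sees only the degrees of the colors. Combining this with the fact that the twists and the Borromean rings separate the Mignard-Schauenburg categories \cite{KMS}, they concluded that these categories are cyclic Tannakian zestings of one another.

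Since then, Delaney and McPhail-Snyder have identified $J$, up to sign, with a rack cocycle invariant computable in polynomial time \cite{DM}. Luo and Tian have found modular isotopes that agree on all links with at most two components \cite{LT}. On the algebraic side, zesting has been characterized in terms of graded extensions \cite{DN,DGPRZ2}. However, the passage from topological invariants back to zesting in \cite{DKP} depends on knowing every modular category with the fusion rules in question, and so it applies to one family.

We show that this passage is possible for every modular fusion category over $\bC$, and we identify the invariants that govern it.

\medskip
\noindent\textbf{Definition.} An oriented framed link is \emph{null} if all of its linking numbers and framings are zero. Two ribbon fusion categories are \emph{related by zesting} if they are joined by a finite chain of ribbon zestings and ribbon equivalences.
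\medskip

We normalize link invariants by dividing by the dimensions of the colors, and we normalize the 3-manifold invariant $\tau_\CC$ so that $\tau_\CC(S^3)=1$ and $\tau_\CC(S^1\times S^2)=\dim\CC$.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} For modular fusion categories $\CC$ and $\DD$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\CC$ and $\DD$ are related by zesting.
\item Some bijection $\Irr(\CC)\to\Irr(\DD)$ preserves the normalized invariants of all null links.
\item $\tau_\CC(M)=\tau_\DD(M)$ for every closed, connected, oriented 3-manifold $M$ with $H_1(M;\bZ)$ torsion-free.
\end{enumerate}
\medskip

Nothing is assumed about unitarity, fusion rules, or gradings. Theorem \ref{thm:onestep} says exactly when a single zesting along the universal grading suffices. It always does when $\CC_{pt}\subset\CC_{ad}$, as is the case for the Mignard-Schauenburg categories. The implication from (a) to (b) comes from a closed formula for $J$ in terms of the linking matrix (Theorem \ref{thm:formula}). Most of the paper is devoted to the converse.

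In the families of \cite{MS} and \cite{LT}, zesting along $\bZ/p\bZ$ yields sets of $(p-1)/2$ isotopes, for primes $p\ge5$. We show that all the twists by $H^3(\bZ/N\bZ,\bC^\times)$ can be isotopes at once.

\medskip
\noindent\textbf{Theorem \ref{thm:full}.} For every odd $N>1$ there is a twisted Drinfeld double whose $N$ cyclic Tannakian zestings, indexed by $H^3(\bZ/N\bZ,\bC^\times)$, are pairwise inequivalent and have the same modular data.
\medskip

Finally, the factorization property in the form stated in \cite{DKP} does not characterize zesting.

\medskip
\noindent\textbf{Theorem \ref{thm:notzesting}.} There are modular isotopes that are not related by zesting, although their link invariants differ by roots of unity depending only on the link and the degrees of its colors.
\medskip

Section \ref{sec:prelim} fixes conventions. Section \ref{sec:properties} reduces the zesting relation to a statement about the adjoint subcategory and its module categories. Section \ref{sec:links} shows that null links are unaffected by zesting and that they determine these data. Section \ref{sec:isotopes} proves the three theorems above and closes with some questions.

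\section{Preliminaries}
\label{sec:prelim}

All categories are over $\bC$ and all gradings are faithful. Our general references are \cite{BK,EGNO,Tu}.

\subsection{Ribbon and modular categories}

We write $c$, $\theta$, and $d_X$ for the braiding, twist, and dimensions of a ribbon fusion category $\CC$. The \emph{monodromy} of $X$ and $Y$ is $c_{Y,X}c_{X,Y}$. The dimension of a simple object is a nonzero real number \cite{ENO}. Put
\[
\dim\CC=\sum_{X\in\Irr(\CC)}d_X^2,\qquad p_\pm=\sum_{X\in\Irr(\CC)}d_X^2\theta_X^{\pm1}.
\]
The adjoint subcategory $\CC_{ad}$ is generated by the objects $X\otimes X^*$ with $X$ simple, and is the trivial component of the grading by the universal grading group $U(\CC)$. The group of invertible objects is $\Inv(\CC)$, and it spans the subcategory $\CC_{pt}$.

If $\CC$ is modular, then $p_\pm\ne0$ and $U(\CC)$ is the character group of $\Inv(\CC)$: the degree $|X|$ of a simple object sends $g$ to the scalar monodromy of $g$ and $X$ \cite{GN}. In particular $\CC_{ad}$ is the centralizer of $\CC_{pt}$. By an \emph{orbit} of simple objects we mean an orbit of $\Inv(\CC)$ on $\Irr(\CC)$.

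\subsection{Reshetikhin-Turaev invariants of links and 3-manifolds}

Let $K(\CC)$ be the complexified Grothendieck ring. The invariant $L_\CC(x_1,\dots,x_n)$ of an oriented framed link is multilinear in the colors $x_k\in K(\CC)$. For simple $X$ put $\hat X=X/d_X$. The \emph{normalized invariants} of $L$ are the numbers $L_\CC(\hat X_1,\dots,\hat X_n)$. We denote that of the Hopf link by $s(X,Y)$. Thus a meridian colored $\hat X$ multiplies a strand colored $Y$ by $s(X,Y)$.

Let $\CC$ be modular, so that the matrix $s$ is invertible. Set
\[
\mu_0(X)=\frac{d_X^2}{\dim\CC}>0,\qquad \mu_{\pm1}(X)=\frac{d_X^2\theta_X^{\pm1}}{p_\pm},\qquad \Omega=\sum_X\mu_0(X)\hat X .
\]
For simple $Z$ one has \cite[Section 3.1]{BK}
\begin{equation}
\label{eq:kirby}
\sum_X\mu_0(X)s(X,Z)=\delta_{Z,\one},\qquad \sum_X\mu_{\pm1}(X)s(X,Z)=\theta_Z^{\mp1}.
\end{equation}
The first identity is the \emph{encircling property}: a $0$-framed circle colored $\Omega$ projects the strands passing through it onto their $\one$-isotypic part.

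If $M$ is surgery on an $n$-component link $L$ whose linking matrix has $b_+$ positive and $b_-$ negative eigenvalues, then
\begin{equation}
\label{eq:tau}
\tau_\CC(M)=p_+^{-b_+}p_-^{-b_-}(\dim\CC)^n\,L_\CC(\Omega,\dots,\Omega).
\end{equation}
This is the usual invariant multiplied by $(\dim\CC)^{(b_1(M)+1)/2}$.

\begin{lem}
\label{lem:orbits}
Let $\CC$ be modular. The functions $s(-,Z)$ with $Z\in\Irr(\CC_{ad})$ form a basis of the functions on $\Irr(\CC)$ that are constant on orbits. The normalized invariants of a null link depend only on the orbits of its colors.
\end{lem}

\begin{proof}
The functions $s(-,Z)$ with $Z\in\Irr(\CC)$ form a basis of all functions, and $s(g\otimes X,Z)=|Z|(g)\,s(X,Z)$ for invertible $g$. This gives the first claim. For the second, replace a component colored $g\otimes X$ by two parallel ones. The component colored $g$ can be unlinked and unknotted by crossing changes. The resulting scalar is determined by its linking numbers and framing, which vanish.
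\end{proof}

\subsection{The ribbon zesting construction}

Let $\CC=\bigoplus_{a\in A}\CC_a$ be a strict ribbon fusion category. A \emph{ribbon zesting along $A$} \cite{DGPRZ} is a new ribbon structure on the same linear category, built from
\begin{itemize}
\item invertible objects $\lambda(a,b)\in\CC_0$ that centralize $\CC_0$,
\item isomorphisms $\nu_{a,b,c}\colon\lambda(a,b)\otimes\lambda(a+b,c)\to\lambda(b,c)\otimes\lambda(a,b+c)$,
\item isomorphisms $t(a,b)\colon\lambda(a,b)\to\lambda(b,a)$ and scalars $f(a)\in\bC^\times$,
\end{itemize}
each trivial when an argument is $0$. For $X,Y,W$ of degrees $a,b,c$ the new structure is
\begin{align*}
X\otimes'Y&=X\otimes Y\otimes\lambda(a,b), & \alpha'_{X,Y,W}&=(\id\otimes\nu_{a,b,c})(\id\otimes c_{\lambda(a,b),W}\otimes\id),\\
c'_{X,Y}&=c_{X,Y}\otimes t(a,b), & \theta'_X&=f(a)\theta_X .
\end{align*}
The zesting conditions on $(\lambda,\nu,t,f)$ are the pentagon, hexagon, and ribbon axioms for these formulas. Using the opposite crossing in $\alpha'$ only rescales $\nu$. On each component $\CC_a$ the new trace is a constant multiple of the old one \cite[Proposition 5.5]{DGPRZ}. Following \cite{DKP}, we take the auxiliary datum $j$ of \cite{DGPRZ} to be trivial; see Remark \ref{rmk:j}. The zesting is \emph{cyclic Tannakian} if $A=\bZ/N\bZ$ and $\lambda$ takes values in a Tannakian subcategory $\Rep(\bZ/N\bZ)$.

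In a chain of zestings the grading may change from step to step, and the intermediate categories are not required to be modular.

\section{Properties of ribbon zesting}
\label{sec:properties}

\subsection{Recognizing a single zesting}

Each component $\CC_a$ is a left $\CC_0$-module category. Together with the monodromies of $Z\in\CC_0$ and $X\in\CC_a$ it is a \emph{braided module}. Given a ribbon equivalence $F\colon\CC_0\to\DD_0$, we write $\CC_a\simeq_F\DD_b$ if there is a module equivalence over $F$ that intertwines monodromies.

The next lemma is known; see \cite[Section 8]{DN} and \cite[Theorems 3.12 and 3.16]{DGPRZ2}. We give a proof of the ribbon version that we need.

\begin{lem}
\label{lem:criterion}
Let $\CC$ and $\DD$ be $A$-graded ribbon fusion categories, and let $F\colon\CC_0\to\DD_0$ be a ribbon equivalence with $\CC_a\simeq_F\DD_a$ for all $a$. Then $\DD$ is ribbon equivalent to a zesting of $\CC$ along $A$.
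\end{lem}

\begin{proof}
Transport the structure of $\DD$ to the linear category $\CC$ and mark it with primes. Let $Z,Z'$ lie in $\BB=\CC_0$ and let $X,Y,W$ have degrees $a,b,c$. By hypothesis we may identify $Z\otimes'X$ with $Z\otimes X$ so that $\alpha'_{Z,Z',X}=\id$. Identify $X\otimes'Z$ with $X\otimes Z$ so that $c'_{Z,X}=c_{Z,X}$. Since the monodromies agree, $c'_{X,Z}=c_{X,Z}$ as well. The hexagons now force $\alpha'_{Z,X,Z'}$ and $\alpha'_{X,Z,Z'}$ to be identities, so both structures define the same $\BB$-bimodule categories.

By \cite[Theorem 6.1 and Proposition 4.2]{ENO2}, each of $\otimes$ and $\otimes'$ induces an equivalence $\CC_a\boxtimes_\BB\CC_b\to\CC_{a+b}$, and right multiplication identifies $\BB$ with the category of left module endofunctors of any component. Therefore
\[
X\otimes'Y\cong X\otimes Y\otimes\lambda(a,b)
\]
as $\BB$-balanced left module functors, for some $\lambda(a,b)\in\Inv(\BB)$. When $a$ or $b$ is $0$ we keep the identification already made. Now $\alpha'_{Z,X,Y}$ and $\alpha'_{X,Z,Y}$ are identities. The two hexagons for $Z$ and $X\otimes'Y$ evaluate $\alpha'_{X,Y,Z}$ both as $\id\otimes c_{\lambda(a,b),Z}$ and as $\id\otimes c_{Z,\lambda(a,b)}^{-1}$. Hence $\lambda(a,b)$ centralizes $\BB$.

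Consider $\alpha'_{X,Y,W}(\id\otimes c_{\lambda(a,b),W}^{-1}\otimes\id)$. The pentagons for $(Z,X,Y,W)$, $(X,Z,Y,W)$, and $(X,Y,Z,W)$ say that it is a balanced transformation of left module functors. By the two facts just quoted it equals $\id\otimes\nu_{a,b,c}$ for some $\nu_{a,b,c}$. In the same way the hexagons for $c'_{Z\otimes X,Y}$ and $c'_{X,Z\otimes Y}$ show that $(c_{X,Y}^{-1}\otimes\id)c'_{X,Y}=\id\otimes t(a,b)$. The twist axiom for $Z\otimes X$ shows that $\theta'\theta^{-1}$ is a module automorphism of the identity of $\CC_a$, hence a scalar $f(a)$. The zesting conditions hold because $\DD$ is a ribbon category.
\end{proof}

Conversely, a zesting satisfies the hypothesis of Lemma \ref{lem:criterion} with $F=\id$. In particular, being a zesting is a symmetric relation.

\subsection{Changing the grading group}

Two modular categories with the same adjoint subcategory and the same braided modules can have different universal grading groups. To join them we use a lemma on quadratic forms.

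\begin{lem}
\label{lem:metric}
Let $q\colon G\to\bC^\times$ be a quadratic form on a finite abelian group, with bicharacter $b(g,h)=q(g+h)/q(g)q(h)$ and radical $E$. Then $q$ extends to a nondegenerate form on a group $P\supset G$ in which $G^\perp=E$. Given a character $\delta\colon G\to\{\pm1\}$ that is nontrivial on $E$, one can arrange that $\delta=b(x,-)|_G$ for some $x\in P$ with $2x=0$.
\end{lem}

\begin{proof}
Suppose $E\neq0$. We first find a character $\chi$ of $G$ whose restriction to $E$ has prime order $p$, an element $g\in G$, and a scalar $v$ with
\[
\chi^p=b(g,-),\qquad v^2=\chi(g),\qquad v^p=q(g).
\]
If some character $G\to\{\pm1\}$ is nontrivial on $E$, take it as $\chi$, with $g=0$ and $v=1$; use $\delta$ when it is given. Otherwise $E\subset2G$, and then $q|_E=1$ because $q(2h)=b(h,2h)$. Choose any $\chi$ whose restriction to $E$ has prime order $p$. Since $\chi^p$ is trivial on $E$, a suitable $g$ exists, and $\chi(g)^p=q(g)^2$. For odd $p$ take $v=q(g)\chi(g)^{(1-p)/2}$. For $p=2$, adding an element of $E$ to $g$ achieves $\chi(g)=q(g)$, and we let $v$ be a square root of this number.

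Choose $w$ with $w^p=v$. The formula $q(h+nx)=q(h)\chi(h)^nw^{n^2}$ defines a quadratic form on $(G\oplus\bZ x)/\langle px-g\rangle$. This group contains $G$ with index $p$, and its radical is $\ker(\chi|_E)$. Iterating gives a nondegenerate $P$ of order $|G||E|$, so $G^\perp=E$.
\end{proof}

The next proof tensors with a pointed category and condenses a diagonal subgroup, in the spirit of \cite{LW,DGPRZ3}.

\begin{prop}
\label{prop:chain}
Let $\CC$ and $\DD$ be modular with $\dim\CC=\dim\DD$, and let $F\colon\CC_{ad}\to\DD_{ad}$ be a ribbon equivalence. Suppose that for each $a\in U(\CC)$ there is $a'\in U(\DD)$ with $\CC_a\simeq_F\DD_{a'}$. Then $\CC$ and $\DD$ are related by zesting. If $\CC_{pt}\subset\CC_{ad}$, one zesting along $U(\CC)$ suffices.
\end{prop}

\begin{proof}
Identify both adjoint subcategories with $\BB$. Let $G=\Inv(\CC)$, with the form $q(g)=c_{g,g}$ and the character $d(g)=d_g=\pm1$. The radical of $q$ is $E=\Inv(\BB)$. The kernel of the restriction $U(\CC)=\widehat G\to\widehat E$ consists of the degrees of invertible objects. These centralize $\BB$, so right multiplication by them gives equivalences of braided modules. The same is true in $\DD$. Since the image of a degree in $\widehat E$ can be read from the monodromy, all components of $\CC$ and $\DD$ over a given $\chi\in\widehat E$ are equivalent to a single braided module $\MM_\chi$.

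Both universal grading groups have order $\dim\CC/\dim\BB$. If $\CC_{pt}\subset\CC_{ad}$ they both equal $\widehat E$, and Lemma \ref{lem:criterion} finishes the proof. In general we take three steps.

\emph{Step 1: a smaller model.} We choose $P\supset G$ as in Lemma \ref{lem:metric}, a subgroup $G_0$ with $E\subset G_0\subset G$, and a character $d_P\colon P\to\{\pm1\}$ agreeing with $d$ on $G_0$. If $d|_E\ne1$, the lemma allows $G_0=G$. If $d|_E=1$, then $d=b(g_0,-)$ for some $g_0\in G$, unique modulo $E$, and $k=2g_0$ lies in $E$. When $k\in2E$ we can arrange $2g_0=0$, and we take $d_P=b(g_0,-)$ and $G_0=G$. In the remaining case, which we call \emph{exceptional}, we take $d_P=1$ and $G_0=\ker d$.

Let $\mathcal P$ be the pointed ribbon category on $P$ with form $q^{-1}$ and dimensions $d_P$. The objects $X\boxtimes y$ with $|X|=b(y,-)|_G$ span a $P$-graded ribbon subcategory of $\CC\boxtimes\mathcal P$. In it the objects $g\boxtimes g$, for $g\in G_0$, are transparent and have dimension and twist $1$. De-equivariantizing by them \cite{Br} gives a ribbon fusion category $\NN$ graded by $Q=P/G_0$. The objects $g\boxtimes g$ have distinct degrees in $P$, so the free module functor maps each $P$-component equivalently onto a $Q$-component. Thus $\NN_0=\BB$, and each component of $\NN$ over $\chi\in P/G=\widehat E$ is equivalent to $\MM_\chi$.

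\emph{Step 2: both universal grading groups surject onto $Q$ over $\widehat E$.} This is clear when $G_0=G$. In the exceptional case $Q$ is dual to $G_0^\perp=E+\langle g_0\rangle$, so it suffices to show that $k\in2\Inv(\DD)$. For this we prove that $\BB$ determines $k$ modulo $2E$.

By modularity there is a unique simple object $O$ with $s(X,O)=\FPdim(X)/d_X$ for all simple $X$. Uniqueness makes $O$ self-dual. The numbers $s(X,O)$ are all nonzero, so no nontrivial invertible object fixes $O$. Taking $X$ invertible shows that $|O|=|g_0|$. Hence $O_0=g_0^*\otimes O$ lies in $\BB$ and satisfies
\[
O_0^*\cong k\otimes O_0,\qquad s(Z,O_0)=\FPdim(Z)/d_Z\quad\text{for } Z\in\Irr(\BB).
\]
By Lemma \ref{lem:orbits}, the second property determines $O_0$ within $\Irr(\BB)$ up to the action of $E$. The first then determines $k$ modulo $2E$. The same reasoning in $\DD$ produces an element of $2\Inv(\DD)$ congruent to $k$ modulo $2E$, as required.

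\emph{Step 3: the chain.} Let $\pi\colon U(\CC)\to Q$ be the surjection and $H$ its kernel. Give each $\Vect_A$ below the trivial braiding and twist. Let $\pi^*\NN\subset\NN\boxtimes\Vect_{U(\CC)}$ be spanned by the objects $X\boxtimes a$ with $X\in\NN_{\pi(a)}$. By Lemma \ref{lem:criterion}, $\CC$ is a zesting of $\pi^*\NN$ along $U(\CC)$. By the same lemma, now with trivial component $\BB\boxtimes\Vect_H$, the category $\pi^*\NN$ is a zesting of $\NN\boxtimes\Vect_H$ along $Q$. Likewise $\DD$ is related to $\NN\boxtimes\Vect_{H'}$ with $|H'|=|H|$.

For any subgroup $H_1\subset H$, the category $\NN\boxtimes\Vect_H$ is a zesting of $\NN\boxtimes\Vect_{H_1\times H/H_1}$ along $H/H_1$. Repeating this replaces $H$ and $H'$ by the same product of groups of prime order.
\end{proof}

\section{Null links determine the data that zesting preserves}
\label{sec:links}

\subsection{Zesting sees only the linking matrix}

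We begin by evaluating the factor $J$ of \cite{DKP}. The first step of the proof is taken from there; see also \cite[Theorem 5.15]{DGPRZ}.

\begin{thm}
\label{thm:formula}
Let $\CC'$ be the zesting of a ribbon fusion category $\CC$ by $(\lambda,\nu,t,f)$, and let $\beta(a,b)$ be the scalar $t(b,a)\circ t(a,b)$. If $L$ has linking matrix $(\ell_{ij})$ and simple colors $X_i$ of degrees $a_i$, then its normalized invariant in $\CC'$ equals its normalized invariant in $\CC$ multiplied by
\[
\prod_if(a_i)^{\ell_{ii}}\prod_{i<j}\beta(a_i,a_j)^{\ell_{ij}}.
\]
\end{thm}

\begin{proof}
The claim is compatible with changes of framing. So let $L$ be the blackboard-framed closure of a braid $\sigma$ in which the $i$th component occupies a block of $n_i$ consecutive strands. Sliding the objects $\lambda$ to the right identifies each zested product of the strand colors with their original product tensored with one invertible object. The zested associators then act only on this last factor. An elementary braiding acts by the original braiding tensored with an isomorphism of the last factor.

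Consequently, on the group of braids that preserve each block, the two braid actions differ by a character $\chi$. This group is generated by the Artin generators within blocks and the standard pure braid generators joining different blocks. On these $\chi$ takes the values $t(a_i,a_i)$ and $\beta(a_i,a_j)$, respectively. Hence
\[
\chi(\sigma)=\prod_it(a_i,a_i)^{\ell_{ii}}\prod_{i<j}\beta(a_i,a_j)^{\ell_{ij}}.
\]
Let $\epsilon_i=d'_{X_i}/d_{X_i}$. The two traces are proportional, and evaluating them on the identity shows that the ratio is $\prod_i\epsilon_i^{n_i}$. So the normalized invariant is multiplied by $\chi(\sigma)\prod_i\epsilon_i^{n_i-1}$. Applying this to the two-strand braids $\sigma_1^{\pm1}$ gives $f(a_i)^{\pm1}=t(a_i,a_i)^{\pm1}\epsilon_i$, and in particular $\epsilon_i^2=1$. Since $\ell_{ii}\equiv n_i-1\pmod2$, the formula follows.
\end{proof}

\begin{rmk}
\label{rmk:j}
A nontrivial datum $j$ only multiplies the braiding of two simple objects by a further scalar, and the same proof shows that null links are unaffected. By Theorem \ref{thm:main}, allowing it would not relate any new pairs of modular categories.
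\end{rmk}

\subsection{Building other links from null links}

For the rest of this section $\CC$ and $\DD$ are modular. A partition of the components of a link into blocks is \emph{null} if the sum of the linking matrix over $B\times B'$ vanishes for all blocks $B,B'$, including $B=B'$.

\begin{lem}
\label{lem:band}
Let $L$ have a null partition into $m$ blocks. There is a null link $L'$, independent of $\CC$, such that the invariant of $L$ with the $k$th block colored $\hat X_k$ is $L'_\CC(\hat X_1,\dots,\hat X_m,\Omega,\dots,\Omega)$.
\end{lem}

\begin{proof}
Join two components of one block by an oriented band, and add a small $0$-framed circle colored $\Omega$ around the band. The circle projects $X\otimes X^*$ onto $\one$. That is, it cuts the band and contributes $1/d_X$, which restores the normalization of the lost component. In the linking matrix two rows and two columns are added together, and the new circle has a zero row. Repeat until each block is a single component.
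\end{proof}

\begin{defn}
A \emph{matching} of $\CC$ and $\DD$ is a finite family of pairs $(X_i,Y_i)\in\Irr(\CC)\times\Irr(\DD)$, $i\in I$, in which every simple object of either category occurs, such that
\[
L_\CC(\hat X_{i_1},\dots,\hat X_{i_n})=L_\DD(\hat Y_{i_1},\dots,\hat Y_{i_n})
\]
for every null link $L$ and all labels $i_1,\dots,i_n\in I$.
\end{defn}

A matching says nothing directly about the $S$-matrix or the twists. The next result shows that it nevertheless controls arbitrary linking of adjoint objects.

\begin{prop}
\label{prop:patterns}
A matching induces a bijection $Z\mapsto Z^\sharp$ from $\Irr(\CC_{ad})$ to $\Irr(\DD_{ad})$, and the following hold.
\begin{enumerate}
\item The pairs $(X_i,Y_i)$ define a bijection of orbits. It preserves the total mass of each orbit for $\mu_0$, $\mu_1$, and $\mu_{-1}$.
\item Let $L=L_1\cup L_2$. Color the components of $L_1$ by simple objects $Z$ of $\CC_{ad}$. Suppose $L_2$ has a null partition in which each block is either colored by one $X_i$ or is a single component colored $\Omega$. Then the invariant of $L$, with all simple colors normalized, is unchanged when $Z,X_i,\Omega_\CC$ are replaced by $Z^\sharp,Y_i,\Omega_\DD$.
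\item We have $d_{X_i}^2=d_{Y_i}^2$. The bijection preserves dimensions, twists, and fusion coefficients, and the multiplicity of $Z$ in $X_i\otimes X_i^*$ is that of $Z^\sharp$ in $Y_i\otimes Y_i^*$.
\end{enumerate}
\end{prop}

\begin{proof}
A \emph{pattern} is an $I$-labeled framed link in the standard solid torus which, together with the $0$-framed axis of the torus, forms a null link. Color it by the $\hat X_i$. Then it is the closure of an endomorphism of some object, so by semisimplicity it has a class $P_\CC\in K(\CC)$: inserting the pattern along any framed link component has the same effect as coloring that component $P_\CC$. Extend this to linear combinations of patterns, and let $R_\CC$ be the span of the classes. Placing patterns side by side shows that $R_\CC$ is a unital subalgebra. We claim that
\[
R_\CC=K(\CC_{ad}).
\]
Each component of a pattern has winding number zero, so $R_\CC\subset K(\CC_{ad})$. For the same reason, adding a meridian labeled $i$ around a whole pattern gives another pattern. This operation $m_i$ acts on a simple object $Z$ by $s(X_i,Z)$. The joint eigenspaces of the $m_i$ are the lines $\bC Z$, so $R_\CC$ is spanned by simple objects. Finally, the band construction of Lemma \ref{lem:band}, applied to two oppositely oriented copies of the core, gives a combination of patterns with class $X_iX_i^*/d_{X_i}^2$. So $R_\CC$ contains every simple summand of $X_i\otimes X_i^*$, and the claim follows.

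Coloring the axis shows that the Hopf pairing of $P_\CC$ with $\hat X_i$ equals that of $P_\DD$ with $\hat Y_i$. By modularity, $P_\CC=0$ if and only if $P_\DD=0$. Hence $P_\CC\mapsto P_\DD$ is an algebra isomorphism $\Phi\colon K(\CC_{ad})\to K(\DD_{ad})$ commuting with every $m_i$. Omitting the axis shows that $\Phi$ preserves the dimension function. So $\Phi$ carries $\hat Z$ to $Z^\sharp/d_{Z^\sharp}$ for a bijection $Z\mapsto Z^\sharp$ that fixes $\one$, and
\[
s(X_i,Z)=s(Y_i,Z^\sharp).
\]
With Lemma \ref{lem:orbits} this gives the bijection of orbits. By \eqref{eq:kirby} it preserves the masses for $\mu_0$. By the second part of Lemma \ref{lem:orbits}, the invariants of null links therefore still agree when some components are colored $\Omega$.

For (2), apply the band construction to $L_2$. Then replace each component of $L_1$ by a combination of patterns with class $\hat Z$. Since all winding numbers vanish, the result is a combination of null links, and its invariants agree.

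Applying (2) to a framed unknot gives $\theta_Z=\theta_{Z^\sharp}$. The rest of (1) now follows from \eqref{eq:kirby} and Lemma \ref{lem:orbits}.

Applying (2) to two oppositely oriented cores and the axis shows that
\[
\Phi(X_iX_i^*/d_{X_i}^2)=Y_iY_i^*/d_{Y_i}^2.
\]
The coefficient of $\one$ gives $d_{X_i}^2=d_{Y_i}^2$, and the other coefficients show that $N_{X_i,X_i^*}^Zd_Z$ is preserved. Since $\Phi$ is multiplicative, the numbers $N_{Z,Z'}^{Z''}d_{Z''}/(d_Zd_{Z'})$ are also preserved. Taking $Z''=\one$ gives $d_{Z^\sharp}=\pm d_Z$, so all the multiplicities agree. The sign is $+$ on summands of $X_i\otimes X_i^*$ and is multiplicative under fusion, so it is always $+$.
\end{proof}

\subsection{Reconstructing the adjoint subcategory and its braided modules}

Gauge orbits of solutions of the pentagon equation are closed, so polynomial invariants separate them \cite{DHW,HT}. We apply this idea to a larger structure, chosen so that all of its polynomial invariants are computed by the links in Proposition \ref{prop:patterns}(2).

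\begin{prop}
\label{prop:reconstruct}
Given a matching, there is a ribbon equivalence $F\colon\CC_{ad}\to\DD_{ad}$ with $\CC_{|X_i|}\simeq_F\DD_{|Y_i|}$ for all $i\in I$.
\end{prop}

\begin{proof}
\emph{Step 1: the structure tensor.} Let $\BB=\CC_{ad}$ and $A_i=X_i\otimes X_i^*\in\BB$. Consider the following morphisms:
\begin{itemize}
\item the associators, unitors, and braidings of simple objects of $\BB$, and their inverses;
\item the unit of $A_i$, its product, and its coproduct divided by $d_{X_i}$, which is a bimodule section of the product;
\item for $Z\in\Irr(\BB)$, the endomorphism $(c_{X_i,Z}c_{Z,X_i})\otimes\id_{X_i^*}$ of $Z\otimes A_i$.
\end{itemize}
The \emph{multiplicity spaces} are $\Hom(Z'',Z\otimes Z')$ and $\Hom(Z,A_i)$ for $Z,Z',Z''\in\Irr(\BB)$. Let $\Gamma$ be the product of their general linear groups. Applying $\Hom(Z,-)$ to each morphism in the list, for all simple $Z$, records the list as a vector $\xi_\CC$ in a representation of $\Gamma$. This representation is a finite direct sum of tensor products of multiplicity spaces and their duals.

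By Proposition \ref{prop:patterns}(3), the multiplicity spaces of $\DD$ have the same dimensions. After identifying them with those of $\CC$ we get a second vector $\xi_\DD$. We will show that $\xi_\DD\in\Gamma\xi_\CC$.

\emph{Step 2: the polynomial invariants agree.} By the first fundamental theorem for general linear groups, the $\Gamma$-invariant polynomials are spanned by complete contractions of products of components of $\xi$. Identify the dual of $\Hom(Z,W)$ with $\Hom(W,Z)$ by composition. Up to a factor $1/d_Z$, each coordinate of $\xi_\CC$ is the value of a closed ribbon graph whose coupons are basis vectors of multiplicity spaces or their duals. A contraction takes a disjoint union of these graphs, pairs off the coupons, and sums over dual bases for each pair.

Isotope the graph so that the two coupons of each pair face one another in a small ball, with the balls disjoint. After bending the $Z$-legs, the sum over dual bases of $\Hom(Z,W)$ is $d_Z$ times the projection of $W\otimes Z^*$ onto its $\one$-isotypic part. By the encircling property we may delete the two coupons, join their legs by parallel strands, and surround these strands with a circle colored $\Omega$. Do this for every pair and erase all strands colored $\one$. The result is a colored framed link $L_1\cup L_2$, where $L_1$ comes from the strands colored by the objects $Z$, and $L_2$ consists of the $X_i$-strands and the new circles. The construction of this link is the same for $\CC$ and $\DD$.

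The $X_i$-strands enter only through $A_i$. Draw $A_i$ as a band whose two edges are $X_i$ and $X_i^*$, and draw its unit, product, and coproduct as disks to which the bands attach. Then the $X_i$-strands form the oriented boundary of an embedded surface $\Sigma_i$, and they carry the surface framing. The monodromies make $L_1$ pierce these surfaces. However, the surfaces are disjoint from each other and from the $\Omega$-circles, which form a $0$-framed unlink. So the boundaries $\partial\Sigma_i$ and the individual circles are the blocks of a null partition of $L_2$, and Proposition \ref{prop:patterns}(2) applies.

The contraction equals the normalized invariant of this link times a monomial in the $d_Z^{\pm1}$ and $d_{X_i}^{\pm1}$. The exponent of $d_{X_i}$ is the number of components of $\partial\Sigma_i$ minus the number $n_i$ of coproducts of $A_i$. Counting each band at the disk from which it leaves gives $\chi(\Sigma_i)=-n_i$. The number of boundary components of an oriented surface has the parity of its Euler characteristic, so the exponent is even. By Proposition \ref{prop:patterns}(3) the monomials agree too. Thus every invariant polynomial takes the same value at $\xi_\CC$ and $\xi_\DD$.

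\emph{Step 3: the $\Gamma$-orbits are closed.} Let $\xi$ lie in the closure of $\Gamma\xi_\CC$. The monoidal axioms, the equations relating morphisms to their listed inverses, and the axioms of a separable algebra are polynomial conditions. Hence $\xi$ defines a semisimple monoidal category $\BB_\xi$ with the fusion rules of $\BB$, containing separable algebras $A_i$ with $\dim\Hom(\one,A_i)=1$.

This category is rigid. Indeed, take the entry of the associator of $(Z,Z^*,Z)$ whose two intermediate channels are $\one$, and multiply it by the corresponding entry of the inverse. The product is $\Gamma$-invariant and nonzero at $\xi_\CC$, hence nonzero at $\xi$. So one zig-zag composite can be scaled to the identity. The other is then a nonzero idempotent on a simple object, and so is the identity as well.

The natural automorphisms of the identity functor that are trivial on $\one$ define a subtorus $T\subset\Gamma$ fixing every $\xi$. An element of the stabilizer of $\xi$ gives a tensor structure on the identity functor of $\BB_\xi$. By Ocneanu rigidity there are finitely many tensor functors between two fusion categories up to isomorphism \cite[Theorem 2.31]{ENO}. If the tensor structure is isomorphic to the trivial one, then modulo $T$ the element is a tuple of algebra automorphisms of the $A_i$. These form a finite group, since derivations of a separable algebra are inner, and inner derivations vanish when $\Hom(\one,A_i)$ is spanned by the unit.

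So $T$ has finite index in each stabilizer, and all $\Gamma$-orbits in the closure have the same dimension. An orbit in the boundary would have smaller dimension. Hence $\Gamma\xi_\CC$ is closed, and the same holds for $\Gamma\xi_\DD$.

\emph{Step 4: conclusion.} Invariant polynomials separate distinct closed orbits of a reductive group \cite{MFK}, so $\xi_\DD\in\Gamma\xi_\CC$. This means that there are a braided equivalence $F\colon\BB\to\DD_{ad}$ with $F(Z)=Z^\sharp$ and algebra isomorphisms $F(A_i)\cong Y_i\otimes Y_i^*$ intertwining the listed monodromies. Since $F$ preserves twists, it is ribbon.

The component $\CC_{|X_i|}$ is an indecomposable $\BB$-module category. By \cite{Os}, the functor $W\mapsto W\otimes X_i^*$ identifies it with the category of right $A_i$-modules in $\BB$. We obtain a module equivalence $\CC_{|X_i|}\to\DD_{|Y_i|}$ that sends $X_i$ to $Y_i$ and preserves the monodromy of each $Z$ with $X_i$. By the hexagons it preserves the monodromy of $Z$ with $Z'\otimes X_i$ for all $Z'\in\BB$. Every object of $\CC_{|X_i|}$ is a summand of such a product, so it preserves all monodromies.
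\end{proof}

\subsection{From closed 3-manifolds to colored links}

The last ingredient recovers the colors from their averages. It is a moment argument of the kind used for homomorphism counts in \cite{Lo}.

\begin{prop}
\label{prop:moments}
Suppose $\tau_\CC(M)=\tau_\DD(M)$ whenever $M$ is surgery on a null link. Then $\dim\CC=\dim\DD$, and $\CC$ and $\DD$ admit a matching.
\end{prop}

\begin{proof}
The unknot gives $\dim\CC=\dim\DD$. By \eqref{eq:tau}, the invariants of null links colored entirely by $\Omega$ then agree.

Let $m=|\Irr(\CC)|$. A null link whose components are assigned indices in $\{1,\dots,m\}$, with repetition allowed, defines through its normalized invariants a function on the finite set
\[
\Irr(\CC)^m\sqcup\Irr(\DD)^m.
\]
By Lemma \ref{lem:band}, the averages of this function over the two parts, taken with the product measures $\mu_0^{\otimes m}$, are equal. Split unions show that these functions span a unital algebra. This algebra contains the indicator function of each class of points that it fails to separate.

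Take the class of a tuple that lists $\Irr(\CC)$. It has positive measure in the first part, so it meets the second. This gives a map $\phi\colon\Irr(\CC)\to\Irr(\DD)$ that preserves the normalized invariants of null links. By symmetry there is also such a map in the other direction.

Call two simple objects of one category \emph{twins} if replacing one by the other on a single component never changes the normalized invariant of a null link. If $\phi(X)$ and $\phi(X')$ are twins, so are $X$ and $X'$. Hence $\CC$ and $\DD$ have equally many twin classes, and $\phi$ carries a set of representatives to a set of representatives. For each representative $X$, pair every twin of $X$ with every twin of $\phi(X)$. These pairs form a matching.
\end{proof}

\section{Which modular isotopes come from zesting}
\label{sec:isotopes}

\subsection{The classification up to zesting}

\begin{thm}
\label{thm:main}
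For modular fusion categories $\CC$ and $\DD$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\CC$ and $\DD$ are related by zesting.
\item Some bijection $\Irr(\CC)\to\Irr(\DD)$ preserves the normalized invariants of all null links.
\item $\tau_\CC(M)=\tau_\DD(M)$ for every closed, connected, oriented 3-manifold $M$ with $H_1(M;\bZ)$ torsion-free.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:formula} shows that (a) implies (b). Surgery on a null link has free first homology, so (c) implies (a) by Propositions \ref{prop:moments}, \ref{prop:reconstruct}, and \ref{prop:chain}.

Assume (b). The bijection is a matching, and $\dim\CC=\dim\DD$ by Proposition \ref{prop:patterns}(3). If $H_1(M;\bZ)$ is torsion-free, the linking matrix of a surgery presentation is congruent to the sum of a zero form and a unimodular form. After adding split unknots with framings $+1$ and $-1$, the unimodular part is odd and indefinite, hence diagonalizable over $\bZ$. Handle slides therefore give a presentation whose linking matrix is diagonal with entries $e_k\in\{0,1,-1\}$. Let $L$ be the null link obtained by resetting the framings to zero. Then \eqref{eq:tau} reads
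\[
\tau_\CC(M)=(\dim\CC)^{b_1(M)}\sum_{X_1,\dots,X_n}\Big(\prod_k\mu_{e_k}(X_k)\Big)L_\CC(\hat X_1,\dots,\hat X_n).
\]
By Lemma \ref{lem:orbits} and Proposition \ref{prop:patterns}(1) this equals $\tau_\DD(M)$.
\end{proof}

\begin{thm}
\label{thm:onestep}
Let $\CC$ and $\DD$ be modular. Then $\DD$ is ribbon equivalent to a single zesting of $\CC$ along $U(\CC)$ if and only if there is a bijection as in Theorem \ref{thm:main}(b) that acts on degrees by a group isomorphism $U(\CC)\to U(\DD)$. If $\CC_{pt}\subset\CC_{ad}$, this is equivalent to each of (a), (b), and (c).
\end{thm}

\begin{proof}
Given such a bijection, apply Proposition \ref{prop:reconstruct} and Lemma \ref{lem:criterion}. Conversely, let $\DD$ be a zesting along $U(\CC)$. The identity bijection satisfies (b) by Theorem \ref{thm:formula}. Then $\DD_{ad}\simeq\CC_{ad}$ by Proposition \ref{prop:reconstruct}, so $\DD_{ad}$ fills the trivial component and the $U(\CC)$-grading of $\DD$ is universal. The last assertion follows from the last assertion of Proposition \ref{prop:chain}.
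\end{proof}

Condition (c) can be checked without constructing any zesting data.

\begin{examp}
Let $G$ and $H$ be isoclinic finite groups of the same order. This means that there are isomorphisms $G/Z(G)\cong H/Z(H)$ and $[G,G]\cong[H,H]$ compatible with the commutator maps. Then $\ZZ(\Vect_G)$ and $\ZZ(\Vect_H)$ are related by zesting.

To see this, recall that $\tau_{\ZZ(\Vect_G)}(M)=|G|^{b_1(M)}|\Hom(\pi_1M,G)|$ \cite{TV}. If $H_1(M;\bZ)=\bZ^r$, then $\pi_1M$ has a presentation with generators $x_1,\dots,x_r,y_1,\dots,y_s$ and relations $y_j=w_j$ and $u_k=1$, where the $w_j$ and $u_k$ are products of commutators. Their values depend only on the images of the generators in $G/Z(G)$. So $|\Hom(\pi_1M,G)|$ is $|Z(G)|^r$ times the number of tuples in $G/Z(G)$ with $u_k=1$ and $y_j\equiv w_j$ modulo $Z(G)$. This count is the same for $H$.
\end{examp}

\subsection{Twisted Drinfeld doubles of finite groups}
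\label{sec:doubles}

Let $\omega$ be a normalized 3-cocycle on a finite group $G$. We regard objects of $\ZZ(\Vect_G^\omega)$ as $G$-graded vector spaces with a twisted action of $G$. The associator multiplies by $\omega$, and the braiding sends $v\otimes w$ to $(g\cdot w)\otimes v$ when $v$ has degree $g$. The convention that replaces $\omega$ by $\omega^{-1}$ would not affect any argument.

\begin{prop}
\label{prop:inflation}
Let $\phi\colon G\to A$ be a surjection onto an abelian group, and let $\eta$ be a normalized 3-cocycle on $A$ with $\ZZ(\Vect_A^\eta)$ pointed. (This is automatic for cyclic $A$.) Then $\ZZ(\Vect_G^{\omega\cdot\phi^*\eta})$ is a zesting of $\ZZ(\Vect_G^\omega)$ along $A$, with $\lambda$ valued in $\Rep(A)$.
\end{prop}

\begin{proof}
Grade both categories by $A$ using $\phi$. For each $a\in A$ choose an invertible object of $\ZZ(\Vect_A^\eta)$ of degree $a$. It is given by a projective character $\varepsilon_a$ of $A$, and we take $\varepsilon_0=1$. On objects of degree $a$, multiply the action of $g$ by $\varepsilon_a(\phi(g))$. This gives equivalences between corresponding components. Since $\eta$ is normalized, they are the identity in degree $0$ and respect the module structures and monodromies. Now apply Lemma \ref{lem:criterion}. The trivial component is the centralizer of $\Rep(A)$, so its own centralizer is $\Rep(A)$.
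\end{proof}

The Mignard-Schauenburg cocycles are inflated from $\bZ/p\bZ$, so this contains the main theorem of \cite{DKP}. It also covers the isotopes of \cite{LT}: after rescaling the first coordinate of $(\bZ/p\bZ)^3$, their cocycles differ by cocycles inflated from that coordinate.

Now let $G$ be abelian. We recall some standard formulas \cite{CGR}. Simple objects are pairs $(x,\pi)$, where $x\in G$ and $\pi$ is an irreducible projective representation of $G$ with factor set
\[
\gamma_x(y,z)=\omega(x,y,z)\,\omega(y,z,x)/\omega(y,x,z).
\]
We have $\gamma_x(y,z)/\gamma_x(z,y)=\Alt\omega(x,y,z)$, the signed product of $\omega$ over all six permutations. Put
\[
R_x=\{y\in G:\Alt\omega(x,y,-)=1\}.
\]
The character $\chi_\pi$ vanishes off $R_x$. On $R_x$ it is $[G:R_x]^{1/2}$ times a one-dimensional $\gamma_x$-projective character, and each of these occurs for exactly one $\pi$. The modular data are
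\[
S_{(x,\pi),(y,\rho)}=|G|^{-1}\,\overline{\chi_\pi(y)\chi_\rho(x)},\qquad\theta_{(x,\pi)}=\chi_\pi(x)/\chi_\pi(0).
\]
We use two consequences of this description.
\begin{enumerate}[label=(\roman*)]
\item The characters $\chi_\pi$, and hence the modular data, depend only on the subgroups $R_x$ and the restrictions of $\gamma_x$ to $R_x\times R_x$.
\item On simple objects of degrees $x,y,z$, the braid commutator $[\sigma_1^2,\sigma_2^2]$ acts by the scalar $\Alt\omega(x,y,z)^{\pm1}$, with a sign fixed by conventions. Indeed, the monodromy of $(x,\pi)$ and $(y,\rho)$ is $\pi(y)\otimes\rho(x)$, so only the commutator of $\rho(x)$ and $\rho(z)$ survives. This scalar is the normalized invariant of the closure, which is a null link.
\end{enumerate}

\subsection{A full family of zestings can consist of modular isotopes}

As in \cite{LT}, we vary the alternating part of a cocycle in a way that the modular data cannot see. Here the subgroups $R_x$ stay fixed for every value of the parameter, including zero, and an equivalence cannot change even its sign.

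\begin{thm}
\label{thm:full}
For every odd $N>1$ there is a twisted Drinfeld double whose $N$ cyclic Tannakian zestings, indexed by $H^3(\bZ/N\bZ,\bC^\times)$, are pairwise inequivalent and have the same modular data.
\end{thm}

\begin{proof}
Let $G=(\bZ/N\bZ)^3\times(\bZ/N\bZ)^3$, with elements $x=(a,b)$, and use the usual dot and cross products on $(\bZ/N\bZ)^3$. Let $\zeta=e^{2\pi i/N}$, and let $\kappa(j,k)\in\{0,1\}$ be the carry when residues in $\{0,\dots,N-1\}$ are added. The cocycle $\eta(i,j,k)=\zeta^{i\kappa(j,k)}$ generates $H^3(\bZ/N\bZ,\bC^\times)$. For $u\in\bZ/N\bZ$ define a cocycle on $G$ by
\[
\omega_u(x,x',x'')=\zeta^{\sum_ib_i\kappa(a_i',a_i'')+\frac12b\cdot(a'\times a'')+\frac u2a_1(a'\times a'')_1},
\]
and put $\CC_u=\ZZ(\Vect_G^{\omega_u})$. Replacing $b_1$ by $b_1-ua_1$ turns $\omega_u$ into $\omega_0\cdot a_1^*\eta^{-u}$. So by Proposition \ref{prop:inflation} the $\CC_u$ are the cyclic Tannakian zestings of $\ZZ(\Vect_G^{\omega_0})$ given by the $N$ powers of $\eta$.

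\emph{The modular data agree.} Let $Q(x)=a\cdot b$, with nondegenerate polarization $\langle x,x'\rangle=a\cdot b'+a'\cdot b$. Direct expansion gives $\Alt\omega_u(x,x',x'')=\zeta^{\langle[x,x']_u,x''\rangle}$, where
\[
[x,x']_u=(a\times a',\ a\times b'+b\times a'+u\,a\times a').
\]
Thus $R_x$ is cut out by $a\times a'=0$ and $a\times b'+b\times a'=0$, independently of $u$. Let $x',x''\in R_x$. The terms of $\gamma_x(x',x'')$ involving $u$ are multiples of $a\times a'$, of $a\times a''$, or of
\[
a_1(a_2'a_3''-a_3'a_2'')=a_1'(a_2a_3''-a_3a_2'')=0.
\]
They all vanish, so by (i) the modular data do not depend on $u$.

\emph{The categories are inequivalent.} We have $R_x=G$ only for $x=0$. So there are exactly $|G|$ invertible objects, and the $G$-grading is universal. A ribbon equivalence $\CC_u\to\CC_v$ therefore induces an automorphism $\psi$ of $G$. The twists satisfy
\[
\theta_{(x,\pi)}^N=\prod_{k=0}^{N-1}\omega_u(x,kx,x)=\zeta^{Q(x)},
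\]
so $\psi$ preserves $Q$. By (ii) it also carries $\Alt\omega_u$ to $\Alt\omega_v$, and hence $[\ ,\ ]_u$ to $[\ ,\ ]_v$.

Call $(x,y,z)$ a \emph{frame} if $[x,y]_u=z$, $[y,z]_u=x$, $[z,x]_u=y$, and $y\notin pG$ for every prime $p\mid N$. We claim that frames exist and that every frame has $Q(x)=-u$. Since $\psi$ carries frames to frames, this gives $u=v$.

Let $\Lambda=(\bZ/N\bZ)[\epsilon]/(\epsilon^2)$. The map $(a,b)\mapsto a+\epsilon(b+ua)$ identifies $G$ with $\Lambda^3$ and $[\ ,\ ]_u$ with the cross product. So the standard basis is a frame. In any frame $y$ is nonzero modulo $(p,\epsilon)$ for each $p\mid N$. Otherwise $x$ and $z$ would be multiples of $\epsilon$ modulo $p$, and $y=z\times x$ would lie in $pG$. Hence the entries of $y$ generate the unit ideal of $\Lambda$. We also have $x\cdot y=x\cdot(z\times x)=0$, so
\[
y=(x\times y)\times x=(x\cdot x)\,y.
\]
Therefore $x\cdot x=1$ in $\Lambda$. As $N$ is odd, this says that $a\cdot a=1$ and $a\cdot(b+ua)=0$. Thus $Q(x)=-u$.
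\end{proof}

\subsection{Factorization alone does not imply zesting}

\begin{thm}
\label{thm:notzesting}
There are modular isotopes that are not related by zesting, although their link invariants differ by roots of unity depending only on the link and the degrees of its colors.
\end{thm}

\begin{proof}
Let $G=\mathbb F_{19}^7$ and $\zeta=e^{2\pi i/19}$. Consider the alternating trilinear form
\[
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},
\]
and let $\DD_r$ be the double of $G$ twisted by $\zeta^{r\varphi}$, for $r=1,2$. Here $\gamma_x(y,z)=\zeta^{3r\varphi(x,y,z)}$. The subgroup $R_x$ does not depend on $r$, and $\gamma_x$ is trivial on it. By (i), there is a bijection of simple objects that preserves degrees, characters, and modular data.

Present a framed link as a closed braid, with colors $(x_i,\pi_i)$. Up to associator scalars, the braid acts by a permutation of the tensor factors and by products of operators $\pi_i(x_j)^{\pm1}$ on the individual factors. Multiplying these operators along each component gives the invariant
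\[
\zeta^{rm}\prod_i\chi_{\pi_i}\Big(\sum_j\ell_{ij}x_j\Big),
\]
where $m\in\mathbb F_{19}$ depends only on the braid and the degrees. So the invariants of $\DD_2$ are $\zeta^m$ times those of $\DD_1$.

Suppose the categories were related by zesting. Take a bijection as in Theorem \ref{thm:main}(b), and choose simple objects of $\DD_1$ whose degrees are the basis vectors of $G$. The degrees of their images define a linear map $g\colon G\to G$, and (ii) gives $\varphi=2g^*\varphi$.

For a 3-form $\psi$, let $\Delta(\psi)$ be the determinant of the bilinear form $(x,y)\mapsto\iota_x\psi\wedge\iota_y\psi\wedge\psi$, with values in the line spanned by $e^{1\cdots7}$. Then $\Delta(r\,g^*\psi)=r^{21}\det(g)^9\Delta(\psi)$. For $\varphi$ the bilinear form is $6\,x\cdot y$ \cite{Bry}, so $\Delta(\varphi)\ne0$. It follows that $2^{21}=8$ is a ninth power in $\mathbb F_{19}^\times$. But the ninth powers are $\pm1$. So the categories are not related by zesting, and in particular they are inequivalent.
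\end{proof}

\subsection{Discussion}

Two simple examples show the limits of Theorem \ref{thm:main}. Both use the fact that zesting preserves pointedness. First, modularity is needed: $\Rep(S_3)$ and $\Rep(\bZ/3\bZ)$ satisfy (b), since all their normalized invariants equal $1$, but they do not satisfy (a). Second, integral homology spheres are not enough in (c), even when the dimensions agree. Their fundamental groups are perfect, so $\ZZ(\Vect_{S_3})$ and $\ZZ(\Vect_{\bZ/6\bZ})$ both assign them the value $1$.

Our proof of Theorem \ref{thm:full} divides by $2$, and we have not settled the even case.

\begin{quest}
Does Theorem \ref{thm:full} hold for even $N$?
\end{quest}

The examples above are much larger than those of \cite{MS}, and they do not bear on the smallest rank of modular isotopes, which is asked for in \cite{DKP}.

\begin{quest}
Can zesting produce modular isotopes of rank less than $49$?
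\end{quest}

\end{document}
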